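\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\mn{\medskip\noindent}
\def\ep{\epsilon}
\def\cT{\mathcal{T}}

\begin{document}

\title{The Epidemic Threshold of the Contact Process\\ on Heavy-Tailed Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a random graph with $n$ vertices and heavy-tailed degrees, the epidemic threshold of the contact process tends to 0 as $n\to\infty$. Its size has been debated by physicists since 2010, and the known rigorous bounds do not match. We find its asymptotics, with the constant, for the configuration model in the two cases studied by Huang and Durrett. If the degrees have tail $k^{-a}$ with $a>2$, the fraction of the graph reached by an outbreak jumps from 0 to 1 at a value of order $(\log n)/\sqrt{\Delta_1}$, where $\Delta_1$ is the maximum degree. The constant is an explicit function of the largest few degrees, and it stays random in the limit. If the tail is $\exp(-k^{1/b})$ with $b>1$, the threshold is asymptotic to an explicit multiple of $\sqrt{(\log\log n)/(\log n)^{b-1}}$, and at this value the extinction time jumps from $n^{O(\log\log n)}$ to $\exp(n^\delta)$.
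\end{abstract}

\section{Introduction}

In the contact process, each infected vertex of a graph recovers at rate 1 and transmits along each of its edges at rate $\lambda$. Liggett (1999) describes the graphical representation, additivity and self-duality, which we use freely. We write $\xi^x_t$ for the infected set at time $t$ when only $x$ is infected at time 0.

Our graph is the configuration model. Let $d_1,\ldots,d_n$ be independent copies of an integer random variable $D\ge 3$, with $d_n$ increased by 1 if the sum is odd. Give vertex $v$ a total of $d_v$ half-edges, pair the half-edges uniformly at random, and delete the loops. Put
$$
\nu = E D(D-1)/ED .
$$
Let $\Delta_1\ge\Delta_2\ge\cdots$ be the ordered degrees and $v_1,v_2,\ldots$ the corresponding vertices. We study two quantities:
\begin{align*}
\tau &= \hbox{the extinction time when all vertices start infected},\\
R &= \hbox{the number of vertices ever infected when only $v_1$ starts infected}.
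\end{align*}
``With high probability'' (whp) refers to the graph and the process together. In our cases the graph is simple with probability bounded away from 0 (Janson 2009), so the results also hold if we condition on simplicity.

Chatterjee and Durrett (2009) proved that for power law degrees every fixed $\lambda>0$ gives very long survival. Mountford, Mourrat, Valesin and Yao (2016) showed that $\tau$ is then exponential in $n$, and Bhamidi, Nam, Nguyen and Sly (2021) extended this to degrees with no exponential moment. So the threshold $\lambda_c(n)$ tends to 0, and the problem is to find how fast.

If $\Lambda$ is the top eigenvalue of the adjacency matrix, the infection dies quickly when $\lambda<(1-\ep)/\Lambda$ (Ganesh, Massouli\'e and Towsley 2005). For our graphs $\Lambda$ is of order $\sqrt{\Delta_1}$, and Castellano and Pastor-Satorras (2010) proposed that $1/\sqrt{\Delta_1}$ is the threshold. Goltsev et al.\ (2012) and Lee, Shim and Noh (2013) objected that just above this value the infection is confined to a few hubs. Bogu\~n\'a, Castellano and Pastor-Satorras (2013) stressed reinfection between distant hubs, and called an outbreak endemic if it visits a positive fraction of the vertices. Later Castellano and Pastor-Satorras (2020), using the cumulative merging percolation of M\'enard and Singh (2016), predicted a threshold of order $(\log \Delta_1)/\sqrt{\Delta_1}$ for power laws with finite variance. These arguments are not rigorous.

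The closest rigorous work is by Huang and Durrett (2020a), who ask when $\tau\ge\exp(n^\delta)$ for some $\delta>0$. For tails $k^{-a}$ with $a>2$ they show that $\lambda\ge n^{-1/(2a)+\ep}$ suffices, which matches $1/\Lambda$ up to a power $n^\ep$. For tails $\exp(-k^{1/b})$ with $b>1$ they show that $\lambda\ge(\log n)^{-(b-1)/2+\ep}$ suffices. They conjectured that this exponent is correct, although $1/\Lambda$ is only of order $(\log n)^{-b/2}$. Related estimates on infinite trees with power law degrees are due to Mountford, Valesin and Yao (2013) and Fernley and Jacob (2023).

Here we find $\lambda_c(n)$ up to a factor $1+o(1)$ in both cases. The idea comes from the work on periodic trees of Jiang, Kassem, York, Zhao, Huang, Junge and Durrett (2018); see also Huang and Durrett (2020b). A star with $k$ leaves holds the infection for time $\exp((1+o(1))\lambda^2k)$, while sending it a distance $r$ takes about $\lambda^{-r}$ attempts. Balancing the two gives a critical value with its constant. On a periodic tree the stars are identical and a fixed distance apart. In a random graph they have many sizes and distances, and groups of them sustain one another. So we need an upper bound that keeps the constant in $\exp(\lambda^2k)$ when many stars interact.

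\subsection{A bound for general graphs}

Consider any graph with $n$ vertices and no loops. Multiple edges are allowed, and walks are sequences of edges. Choose a set $H$ of vertices, called {\it hubs}. Let $A$ be the adjacency matrix of the subgraph induced by the other vertices, and assume that $\lambda\|A\|<1$.

A {\it route} is a walk $\gamma$ of length $|\gamma|\ge1$ whose two ends are hubs, possibly equal, and whose other vertices are not hubs. For hubs $u\ne v$ let
$$
w(v)=\sum_{\gamma \text{ ends at } v}(|\gamma|-1)\lambda^{|\gamma|},
\qquad
q(u,v)=\sum_{\gamma \text{ from $u$ to $v$}}|\gamma|\lambda^{|\gamma|}.
$$
For hubs $o$ and $u$, possibly equal, let
$$
Z(o,u)=\sum_{\cT\ni o,u}\ \prod_{v\in\cT}e^{w(v)}\prod_{\{v,v'\}\in E(\cT)}q(v,v'),
$$
where $\cT$ runs over subtrees of the complete graph on $H$. If $z\notin H$, let $g(x,z)$ be the sum of $\lambda^{\text{length}}$ over the walks from $x$ to $z$ that visit no hub after their first vertex. If $z\in H$, let $g(x,z)=1_{\{x=z\}}$. Finally let
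$$
h(x,z)=\int_0^\infty P(z\in\xi^x_t)\,dt,\qquad h^*=\max_x\sum_z h(x,z).
$$

\begin{theorem}\label{general}
(i) If $o\in H$ then $h(o,z)\le\sum_{u\in H}Z(o,u)g(u,z)$.

\noindent
(ii) If $x\notin H$ then $h(x,z)\le g(x,z)+\sum_{o\in H}g(o,x)h(o,z)$.

\noindent
(iii) $P(\tau>2jh^*)\le n2^{-j}$ for every integer $j\ge1$.
\end{theorem}

\noindent
For a star with $k$ leaves whose center $o$ is the only hub, (i) says that $h(o,o)\le\exp(\lambda^2k)$. An infection at $z$ lasts for mean time 1, so $h(x,z)$ also bounds the probability that $z$ is ever infected.

The proof has several precedents. Forbidding a vertex to recover while it has infected descendants appears in Puha (1999) and Bhamidi et al.\ (2021). Nguyen and Sly (2022) sharpened the latter by discarding infections that lead nowhere. Replacing dependent transmissions by independent ones is in the spirit of Kuulasmaa (1982), and Fernley (2026) uses a Poisson family of out-and-back routes on regular trees of large degree. The product form below is the one familiar from queueing theory (Kelly 1979).

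\subsection{New results for power laws}

Suppose that $P(D\ge k)\sim c_0k^{-a}$ with $a>2$. The top hubs then have degree $n^{1/a+o(1)}$ and are at distance about $\ell=(1-2/a)\log_\nu n$ from each other. When $\lambda=n^{-1/(2a)+o(1)}$, crossing this distance takes time about $e^\kappa$, where
$$
\kappa=\frac{(a-2)(\log n)^2}{2a^2\log\nu}.
$$
A hub helps the others only if it lives longer than this. Accordingly, define
$$
F(\lambda)=\lambda^2\Delta_1+\sum_{i\ge2}(\lambda^2\Delta_i-\kappa)^+ .
$$

\begin{theorem}\label{power}
Let $\lambda$ be a function of the degrees such that $\lambda^2\Delta_1/(\log n)^2$ lies between two positive constants. Then, in probability,
$$
\frac{\log\tau-F(\lambda)}{(\log n)^2}\to0,
\qquad
\frac{\log R}{\log n}-\min\left\{1,\ \frac1a+\frac{2aF(\lambda)\log\nu}{(\log n)^2}\right\}\to0 .
$$
\end{theorem}

\noindent
Thus $\log\tau$ has no jump on this scale. It has a corner each time another hub begins to cooperate. The size of the outbreak does have a sharp threshold.

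\begin{theorem}\label{powerc}
Let
$$
\lambda_c(n)=\frac{\log n}{a\sqrt{2\log\nu}}\ \min_{m\ge1}\sqrt{\frac{1+m(a-2)}{\Delta_1+\cdots+\Delta_m}},
$$
and let $0<\ep<1$. If $\lambda\le(1-\ep)\lambda_c(n)$, there is a $\delta>0$ so that $R\le n^{1-\delta}$ whp. If $\lambda\ge(1+\ep)\lambda_c(n)$ then $R/n\to1$ in probability.
\end{theorem}

\noindent
The minimum lies between $\sqrt{(a-2)/\Delta_1}$ and $\sqrt{(a-1)/\Delta_1}$. This proves the order predicted by Castellano and Pastor-Satorras (2020), and shows that $1/\Lambda$ is too small by a factor of order $\log n$.

The ratios $\Delta_i/\Delta_1$ converge jointly in law to $(\Gamma_1/\Gamma_i)^{1/a}$, where the $\Gamma_i$ are the points of a rate 1 Poisson process. Hence $\lambda_c(n)\sqrt{\Delta_1}/\log n$ has a random limit. The minimum is at $m=1$ exactly when $\Delta_2/\Delta_1\le(a-2)/(a-1)$, which has limiting probability $((a-2)/(a-1))^a$. When $a=3$ this is $1/8$, so seven times out of eight the threshold depends on more than the largest degree.

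\subsection{Stretched exponential tails}

Now suppose that $-\log P(D\ge k)\sim k^{1/b}$ with $b>1$, so that $\Delta_1\sim(\log n)^b$. There are now many hubs of nearly maximal degree, and the two notions of threshold agree.

\begin{theorem}\label{stretch}
Let
$$
\lambda_c(n)=\sqrt{\frac{b-1}{2\log\nu}\cdot\frac{\log\log n}{(\log n)^{b-1}}}\,.
$$
(i) If $\lambda^2\le x\lambda_c(n)^2$ with $x<1$ then, in probability,
$$
\log\tau=(1+o(1))\lambda^2(\log n)^b+o(\log n).
$$
If $\lambda^2=x\lambda_c(n)^2$ with $0<x<1$ then also $\log R/\log n\to x$ in probability.

\noindent
(ii) If $\lambda^2\ge x\lambda_c(n)^2$ with $x>1$ then $R/n\to1$ in probability, and $\tau\ge\exp(n^\delta)$ whp for every $\delta<1-x^{-1/b}$.
\end{theorem}

\noindent
In (i) the extinction time is at most $n^{O(\log\log n)}$, and it is $n^{o(1)}$ if $\lambda\le(\log n)^{-(b-1)/2-\ep}$. This proves the conjecture of Huang and Durrett, and identifies the correction $\sqrt{\log\log n}$ and the constant. We do not claim that the range of $\delta$ in (ii) is optimal, and we do not treat degrees with infinite variance.

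Section 2 proves Theorem \ref{general}. Sections 3 and 4 collect what we need about stars and about the random graph. Theorems \ref{power} and \ref{powerc} are proved in Section 5, and Theorem \ref{stretch} in Section 6.

\section{Proof of Theorem \ref{general}}

\subsection{Replacing the non-hubs by signals}

We define a process $\zeta_t\subset H$ with $\zeta_0=\{o\}$. Hubs recover at rate 1. Along each route $\gamma$ that starts at an infected hub, signals are sent at rate $\lambda^{|\gamma|}$. A signal goes through $|\gamma|-1$ stages of independent mean 1 exponential lengths, and then infects the last vertex of $\gamma$.

Let $y_0=0$, let $y_t=0$ on $H$, and for $z\notin H$ let
\beq\label{ode}
\frac{d}{dt}y_t(z)=-y_t(z)+\lambda\sum_{x\sim z}\left(y_t(x)+1_{\{x\in\zeta_t\}}\right).
\eeq
Sums over neighbors count multiple edges. The solution is
\beq\label{ysol}
y_t(z)=\sum_{u\in H}\sum_{j\ge1}W_j(u,z)\lambda^j\int_0^t1_{\{u\in\zeta_s\}}\frac{(t-s)^{j-1}e^{-(t-s)}}{(j-1)!}\,ds,
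\eeq
where $W_j(u,z)$ counts the walks of length $j$ that appear in $g(u,z)$.

Construct the potential signals from a Poisson process of triples (route, departure time, arrival time), and reveal the triples in order of arrival. By \eqref{ysol}, the conditional rate at which a hub $v$ is hit at time $t$ is
$$
\lambda\sum_{x\sim v}\left(y_t(x)+1_{\{x\in\zeta_t\}}\right).
$$
So $(\zeta_t,y_t)$ is a Markov process, and $y_t$ is bounded since $\lambda\|A\|<1$.

\begin{lemma}\label{dual}
$P(z\in\xi^o_t)\le P(z\in\zeta_t)+Ey_t(z)$ for every vertex $z$.
\end{lemma}

\begin{proof}
For a set of vertices $B$ let $\Phi(\zeta,y;B)=1_{\{\zeta\cap B=\emptyset\}}\exp(-\sum_{x\in B}y(x))$. Let $L_1$ be the generator of $(\zeta_t,y_t)$, and let $L_2$ be the generator of the contact process acting on $B$. If $\zeta\cap B\ne\emptyset$, then $L_1\Phi$ and $L_2\Phi$ both equal $1_{\{|\zeta\cap B|=1\}}\exp(-\sum_{x\in B}y(x))$. If $\zeta\cap B=\emptyset$, then
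\begin{align*}
L_1\Phi/\Phi&=\sum_{x\in B}y(x)-\lambda\sum_{x\in B}\sum_{x'\sim x}\left(y(x')+1_{\{x'\in\zeta\}}\right),\\
L_2\Phi/\Phi&=\sum_{x\in B}(e^{y(x)}-1)-\lambda\sum_{x\in B}\ \sum_{x'\sim x,\,x'\notin B}\left(1-e^{-y(x')}+1_{\{x'\in\zeta\}}\right).
\end{align*}
Since $e^y-1\ge y\ge1-e^{-y}$, we have $L_1\Phi\le L_2\Phi$ in all cases. Taking the two processes independent, it follows that $E\Phi(\zeta_s,y_s;\xi^z_{t-s})$ is nonincreasing in $s\in[0,t]$. Therefore
$$
P(o\notin\xi^z_t)\ge E\Phi(\zeta_t,y_t;\{z\})\ge1-P(z\in\zeta_t)-Ey_t(z),
$$
and self-duality finishes the proof.
\end{proof}

\subsection{A chain with a product form}

\begin{lemma}\label{product}
$E\int_0^\infty1_{\{u\in\zeta_t\}}\,dt\le Z(o,u)$ for every hub $u$.
\end{lemma}

\begin{proof}
We dominate $\zeta_t$ by a Markov chain. Its state is either $\emptyset$ or consists of the following.
\begin{itemize}
\item A tree $\cT$ on a subset of $H$, rooted at $o$.
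\item For each $v\ne o$ in $\cT$, a route $\gamma_v$ from its parent to $v$, and a counter $c_v\in\{1,\ldots,|\gamma_v|\}$. The root has counter $c_o=1$.
\item Finitely many tokens. A token has a type $(\gamma,j)$, where $1\le j\le|\gamma|-1$ and $\gamma$ is any route that ends at a vertex of $\cT$. The token sits at that vertex.
\end{itemize}
The transitions are these.
\begin{enumerate}
\item[(a)] For each route $\gamma$ from a hub in $\cT$ to a hub $v\notin\cT$, at rate $\lambda^{|\gamma|}$ we attach $v$ with $\gamma_v=\gamma$ and $c_v=|\gamma|$.
\item[(b)] For each route with $|\gamma|\ge2$ that ends in $\cT$, at rate $\lambda^{|\gamma|}$ we create a token of type $(\gamma,|\gamma|-1)$.
\item[(c)] Each token lowers its index $j$ by one at rate 1, and vanishes at 0.
\item[(d)] If $v\in\cT$ has no children and no tokens, then $c_v$ decreases by one at rate 1. When it reaches 0, $v$ is removed.
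\item[(e)] From $\emptyset$ the chain jumps at rate 1 to $\cT=\{o\}$ with no tokens.
\end{enumerate}
The total rate of (a) and (b) is bounded, so there is no explosion.

\mn
{\bf Domination.} Start from $\cT=\{o\}$ with no tokens. We couple the processes so that $\zeta_t\subset\cT$ and every signal in transit has its target in $\cT$. When a signal is sent to $v\in\cT$, it is matched with a token created by (b), and the two advance together. (A signal with $|\gamma|=1$ arrives at once and needs no token.) When a signal is sent to $v\notin\cT$, transition (a) occurs. The clock of that signal then also drives $c_v$, except that its rings are ignored by $c_v$ while $v$ has children or tokens. So $c_v$ exceeds the number of stages that remain, and the signal has arrived by the time $c_v=1$. From then on $c_v$ is driven by the recovery clock of $v$. All other transitions of the chain use independent clocks. When $v$ is removed, it has just recovered and no signal is on its way to it, so the coupling is preserved until the chain hits $\emptyset$. At that time $\zeta_t$ has died out for good.

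\mn
{\bf Invariant measure.} Let $N_{\gamma,j}$ be the number of tokens of type $(\gamma,j)$. Put $\pi(\emptyset)=1$ and
$$
\pi=\prod_{v\in\cT\setminus\{o\}}\lambda^{|\gamma_v|}\ \prod_{\gamma,j}\frac{\lambda^{|\gamma|N_{\gamma,j}}}{N_{\gamma,j}!}.
$$
Fix a state $X$ and a route $\gamma$ available in (a) or (b). Consider the cycle that starts at $X$, adds the corresponding hub or token, counts it down to 0, and so returns to $X$. At every step of this cycle, $\pi$ times the jump rate equals $\pi(X)\lambda^{|\gamma|}$. Both steps of the cycle $\emptyset\to\{o\}\to\emptyset$ have flow 1. Every transition lies in exactly one of these cycles, so $\pi$ satisfies the balance equations.

Since $\pi(\emptyset)=1$ and $\emptyset$ is left at rate 1, the expected time spent in a state $X$ during an excursion from $\emptyset$ is at most $\pi(X)$. For a given tree, summing over routes and counters gives the factors $q$, and summing over tokens gives the factors $e^{w(v)}$. So the states with $u\in\cT$ have total mass $Z(o,u)$.
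\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By \eqref{ysol}, for $z\notin H$ we have
$$
\int_0^\infty y_t(z)\,dt=\sum_{u\in H} g(u,z)\int_0^\infty1_{\{u\in\zeta_t\}}\,dt.
$$
So (i) follows from Lemmas \ref{dual} and \ref{product}.

For (ii), run the process from $x$ using only the non-hubs. By comparison with branching random walk, it spends expected time at most $g(x,z)$ at $z$. Hence it sends an expected number of at most $g(o,x)$ infections to the hub $o$. Now use additivity and the strong Markov property at the times of these infections.

For (iii), let $P_t$ be the matrix with entries $P(z\in\xi^x_t)$. Additivity gives $P_{s+t}\le P_sP_t$ entrywise. If $U_1,U_2,\ldots$ are independent and uniform on $[0,2h^*]$, then $EP_{U_1}$ has row sums at most $1/2$. So $EP_{U_1+\cdots+U_j}$ has row sums at most $2^{-j}$. This gives $P(\xi^x_{2jh^*}\ne\emptyset)\le2^{-j}$, and we sum over $x$.
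\end{proof}

\section{Survival on stars}

The next lemma is a version of the estimate of Jiang et al.\ (2018), whose method goes back to Chatterjee and Durrett (2009). We include the short proof because our range of $\lambda$ is different.

\begin{lemma}\label{star}
Let $\ep>0$, and consider a star with $k$ leaves, where $\lambda\to0$ and $\lambda^2k\to\infty$. Eventually, for all $t$, the probability of extinction by time $t$ is at most
$$
(t+1)e^{-(1-\ep)\lambda^2k}
$$
if all vertices start infected. It is at most $o(1)+te^{-(1-\ep)\lambda^2k}$ if only the center starts infected.
\end{lemma}

\begin{proof}
Let $\eta=\ep/4$ and $\theta=(1-\eta)\lambda$, and let $X$ be the number of infected leaves. Put $\phi=(1+\theta)^{-X}$ when the center is infected. When it is healthy, let $\phi$ be the expected value of $(1+\theta)^{-X}$ at the first time the center is reinfected or the infection dies out. Then $\phi=1$ in the empty state, and the generator $L$ satisfies $L\phi=0$ whenever the center is healthy.

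The number of leaves lost while the center is healthy is $Y\wedge X$, where $P(Y\ge j)=(1+\lambda)^{-j}$. Since $E(1+\theta)^Y=\lambda/(\lambda-\theta)=1/\eta$, when the center is infected we have
$$
L\phi\le\left(\theta X-\frac{\theta\lambda(k-X)}{1+\theta}+\frac1\eta\right)(1+\theta)^{-X}.
$$
For $X\le(1-\eta)\lambda k$ the first factor is at most $-\theta\lambda k(\eta-2\lambda)+1/\eta<0$. For larger $X$ we have $\theta X\ge(1-\eta)^2\lambda^2k$, so
$$
L\phi\le(\theta X+1/\eta)e^{-(1-\eta)\theta X}\le e^{-(1-\ep)\lambda^2k}.
$$
Hence the probability of extinction by time $t$ is at most $\phi(\xi_0)+te^{-(1-\ep)\lambda^2k}$. In the fully infected state $\phi\le e^{-\lambda^2k}$, which proves the first claim.

For the second let $s=(\lambda^2k)^{-1/2}$. The center has no recovery by time $s$ with probability $1-o(1)$. Given this, the leaves are infected at time $s$ independently, each with probability at least $\lambda s/2$. The conditional mean of $\phi$ at time $s$ is then at most $\exp(-c\lambda^2ks)\to0$.
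\end{proof}

We next let several stars revive one another. The block argument is adapted from Schapira and Valesin (2017). Write $N(v,r)$ for the ball of radius $r$ about $v$.

\begin{lemma}\label{relay}
Let $\ep>0$. Suppose a graph with $n$ vertices contains vertex-disjoint stars with centers $u_1,\ldots,u_m$ and with $k_1,\ldots,k_m$ leaves, and that the centers are within distance $r\le n/2$ of each other. Suppose that $\lambda\to0$ and $\min_i\lambda^2k_i\to\infty$ as $n\to\infty$. Put
$$
T=n^6(10/\lambda)^{r+1},\qquad t_*=\frac Tn\prod_{i=1}^m\frac{e^{(1-\ep)\lambda^2k_i}}{3T}.
$$
If $m\ge2$, assume that $e^{(1-\ep)\lambda^2k_1}\ge nT$. Then the following hold whp for the process started from $u_1$.

\noindent
(i) The union of the stars contains an infected vertex at every time $t\le t_*$.

\noindent
(ii) If $r'\le n/2$ and $t_*\ge n^4(10/\lambda)^{r'+1}$, then for some $i$ every vertex of $N(u_i,r')$ is infected at some time.
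\end{lemma}

\begin{proof}
In one unit of time, an infected vertex passes the infection to a given neighbor with probability at least $e^{-2}(1-e^{-\lambda})\ge\lambda/10$. So the infection travels along a given path of length $j$ in time $j$ with probability at least $(\lambda/10)^j$.

(i) For $m=1$ use Lemma \ref{star}. Suppose that $m\ge2$. Say that a star is {\it crossed} in a time interval if it contains an infection path spanning the interval. Say that star $i$ is {\it captured} in an interval if $u_i$ is infected throughout some subinterval in which each of its leaves has a recovery mark. In that case, a path crossing the star must visit $u_i$ during the subinterval, so all later points of the path are infected.

Suppose some vertex in the union of the stars is infected. Then star $i$ is captured in the next $n$ units of time with probability at least
$$
(\lambda/10)^{r+1}\cdot n^{-2}(1-n^{-2})^n .
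$$
Indeed, we move the infection to $u_i$, and then ask that for time $2\log n$ there be no recovery mark at $u_i$ and at least one at each leaf. Let $E_j$ be the event that the union is infected throughout $[jT,(j+1)T]$ but some star is not captured in this interval. There are $\lfloor T/n\rfloor$ attempts, so $P(E_j)\le e^{-n^2}$.

Let $E_j'$ be the event that no star is crossed in $[jT,(j+2)T]$. The stars are disjoint, so Lemma \ref{star} gives $P(E_j')\le\prod_i3Te^{-(1-\ep)\lambda^2k_i}$. If the union is infected up to time $(j+1)T$ and neither $E_j$ nor $E'_j$ occurs, then it is infected up to time $(j+2)T$. By Lemma \ref{star}, whp the first star keeps the infection up to time $T$. We need at most $t_*/T\le e^n$ further steps, and their total failure probability is at most $1/n+e^{n-n^2}$.

(ii) Look at the times that are multiples of $n$. On the event in (i), some star is infected at $t_*/n^2$ or more of these times. For fixed $i$ and $z\in N(u_i,r')$, each such time for star $i$ gives a chance of at least $(\lambda/10)^{r'+1}$ to infect $z$ before the next multiple of $n$. The probability that there are $t_*/n^2$ chances and all of them fail is at most $e^{-n^2}$. Sum over $i$ and $z$.
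\end{proof}

\section{The configuration model}

Let $M=\sum_vd_v$ and $\nu_n=\sum_vd_v(d_v-1)/M$. In both of our cases $ED^p<\infty$ for some $p>2$. So we may condition on degrees for which $M/n\to ED$, $\nu_n\to\nu$ and $\sum_vd_v^p\le Cn$. By H\"older's inequality,
\beq\label{vol}
\hbox{any $s$ vertices have total degree at most $Cn(s/n)^{1-1/p}$.}
\eeq
In particular $\Delta_1=o(n^{1/2})$. The probability that $j$ specified disjoint pairs of half-edges are all matched is $p_j=[(M-1)(M-3)\cdots(M-2j+1)]^{-1}$. It satisfies
\beq\label{pj}
p_j\le(3/M)^j,\qquad p_j\le(M-2j)^{-j}.
\eeq
The first bound holds because $(M-1)!!\ge(M/e)^{M/2}$.

\begin{lemma}\label{geom}
Let $U$ be a set of vertices determined by the degrees, with $\sum_{v\in U}d_v=o(n)$ and $\min_{v\in U}d_v/\log n\to\infty$. Fix $\eta>0$. The following hold whp.

\noindent
(i) The vertices $v\in U$ are centers of disjoint stars with at least $(1-\eta)d_v$ leaves.

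\noindent
(ii) Any $u,v\in U$ are within distance $\log_\nu(n/d_ud_v)+\eta\log n$.

\noindent
(iii) $|N(v,r)|\ge n^{-\eta}\min\{n,d_v\nu^r\}$ for all $v\in U$ and $r\ge1$.

\noindent
(iv) For any one $v\in U$, all but $o(n)$ vertices are within distance $\log_\nu(n/d_v)+\eta\log n$ of $v$.
\end{lemma}

\begin{proof}
We pair half-edges one at a time. As long as $o(n)$ vertices have been discovered, \eqref{vol} shows that the next partner lies on a discovered vertex with conditional probability $o(1)$.

For (i), declare $U$ discovered and pair its half-edges. A half-edge of $v$ fails to give a new leaf only if its partner lies on a discovered vertex, or if it was itself chosen as a partner earlier. The numbers of failures of the two kinds are each dominated by a binomial with mean $o(d_v)$. So $v$ loses more than $\eta d_v$ leaves with probability at most $2e^{-cd_v}=o(1/n)$.

For the rest, fix $1<\nu'<\nu''<\nu$, and fix $k_0$ so that $\sum_{d_v\le k_0}d_v(d_v-1)/M$ has a limit larger than $\nu''$. Suppose we have $j=o(n)$ unpaired half-edges on discovered vertices, and pair them. At each step, count the remaining half-edges of the partner's vertex if that vertex is new and has degree at most $k_0$. This count is bounded, and its conditional mean is at least $\nu''$. A step that hits a discovered vertex uses up one more half-edge. By Azuma's inequality, with probability at least $1-Ce^{-cj}$ we end with at least $\nu'j$ unpaired half-edges on new vertices of degree at most $k_0$. Keep $\lceil\nu'j\rceil$ of them and repeat. Starting from $j$ half-edges, we obtain growth by a factor $\nu'$ per generation, for as long as the sizes are $o(n)$, with total failure probability at most $Ce^{-cj}$. Taking $\nu'$ close to $\nu$ gives (iii).

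For (ii), take a small $\eta'>0$ and grow from $u$ until there are $n^{1/2+\eta'}$ half-edges. Unless $v$ has been found, grow from $v$ until we hit a vertex found from $u$ or have $n^{1/2}$ half-edges. In the latter case, the two final sets of half-edges are joined by an edge except with probability $\exp(-cn^{\eta'})$. All the failure probabilities are $o(n^{-2})$, so (ii) follows.

For (iv), use the same argument with $u$ replaced by a uniformly chosen vertex. For fixed $j$, its first $j$ generations whp form a tree, which has at least $2^j$ outgoing half-edges because $D\ge3$. The failure probability is therefore at most $o(1)+C\exp(-c2^j)$, and $j$ is arbitrary.
\end{proof}

\begin{lemma}\label{norm}
There is a constant $C$ so that whp, for all $K$, every subgraph with maximum degree at most $K$ has an adjacency matrix of norm at most $C\sqrt K$.
\end{lemma}

\begin{proof}
By \eqref{vol} and \eqref{pj}, a given set of $s$ vertices spans $ts$ or more edges with probability at most $(C(s/n)^{1-2/p}/t)^{ts}$. There are at most $(en/s)^s$ such sets. If $t$ is a large integer, the sum over $s$ of the product of these bounds tends to 0. So whp every subgraph has a vertex of degree at most $2t$. Removing such vertices one at a time, we orient the edges with all out-degrees at most $2t$. The adjacency matrix of a subgraph as in the lemma is then $B+B^T$, where $B$ has row sums at most $2t$ and column sums at most $K$. Hence $\|B\|\le\sqrt{2tK}$.
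\end{proof}

\section{Proofs of Theorems \ref{power} and \ref{powerc}}

Under the hypothesis of Theorem \ref{power}, $\log(1/\lambda)\sim(\log n)/(2a)$, so $\ell\log(1/\lambda)\sim\kappa$. The number $m_0$ of indices with $\lambda^2\Delta_i>\kappa/2$ is tight, and $F=F(\lambda)$ is of order $(\log n)^2$. So errors of size $C\ep(m_0+1)(\log n)^2$ are negligible when $\ep$ is arbitrary. All statements with $o(\cdot)$ below hold in probability.

\subsection{Lower bound}

Let $m$ be the largest index with $\lambda^2\Delta_m\ge(1+5\ep)\kappa$, or let $m=1$ if there is none. Apply Lemma \ref{geom} to $U=\{v_1,\ldots,v_m\}$ with $\eta$ much smaller than $\ep$. We obtain disjoint stars with at least $(1-\ep)\Delta_i$ leaves, whose centers are within distance $r=(1+\ep)\ell$ of each other. In Lemma \ref{relay} we then have $\log T=(1+\ep+o(1))\kappa$. For small $\ep$ the hypothesis of that lemma holds, and
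$$
\log t_*\ge(1-\ep)^2\lambda^2(\Delta_1+\cdots+\Delta_m)-(m-1)\log T-O(m\log n).
$$
The right side is at least $F-C\ep(m_0+1)(\log n)^2$. Since $\ep$ is arbitrary, Lemma \ref{relay}(i) gives $\log\tau\ge F-o((\log n)^2)$.

By Lemma \ref{relay}(ii), the outbreak from $v_1$ covers a ball $N(v_i,r')$ with $i\le m$ and
\beq\label{radius}
r'=\frac{2aF}{\log n}-o(\log n).
\eeq
The lower bound on $R$ now follows from Lemma \ref{geom}(iii).

\subsection{Upper bound}

Let $K=1/(\lambda^2\log n)$, and let $H$ be the set of vertices of degree more than $K$. Whp there are at most $(\log n)^{4a+1}$ hubs, each of degree $n^{1/a+o(1)}$, and $v_1$ is one of them. Lemma \ref{norm} gives $\lambda\|A\|\to0$.

The expected number of self-avoiding paths of length $r$ from $u$ to $v$ is at most $d_ud_v(M\nu_n)^{r-1}p_r$. By \eqref{pj} and Markov's inequality, the following hold whp.
\begin{enumerate}
\item[(a)] Distinct hubs are at distance more than $(1-\ep)\ell$.
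\item[(b)] For every $r$, there are at most $n^2(4\nu)^r$ self-avoiding paths of length $r$.
\item[(c)] For any given $r=O(\log n)$, at most $n^{1/a+\ep}\nu^r$ vertices are within distance $r$ of $H$.
\end{enumerate}
Also, whp no hub is an end of a multiple edge, since the expected number of double edges at hubs is at most $C\sum_{v\in H}d_v^2/n\to0$.

\mn
{\bf Step 1. Routes between different hubs.} Such a route is a self-avoiding path with a closed walk through non-hubs inserted at each interior vertex. If each step has weight $2\lambda$, the closed walks at $z$ have total weight at most $(I-2\lambda A)^{-1}(z,z)\le2$. Using $|\gamma|\le2^{|\gamma|}$, (a) and (b), we get
$$
Q\equiv\sum_{u\ne v}q(u,v)\le\sum_{r>(1-\ep)\ell}n^2(4\nu)^r(4\lambda)^r\le e^{-(1-2\ep)\kappa}.
$$
In the same way, for every $r$,
\beq\label{far}
\sum_{u\in H}\ \sum_{z:\,{\rm dist}(z,H)>r}g(u,z)\le2n^2(16\nu\lambda)^r .
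\eeq

\mn
{\bf Step 2. Routes from a hub to itself.} Let $\chi$ be the indicator vector of the non-hub neighbors of $v$. The routes from $v$ to $v$ contribute
$$
\lambda^2\sum_{j\ge0}(j+1)\lambda^j\chi^TA^j\chi\le\frac{\lambda^2d_v}{(1-\lambda\|A\|)^2}
$$
to $w(v)$. The other routes contribute at most $Q$. So $w(v)\le(1+o(1))\lambda^2d_v+o(1)$, uniformly over the hubs.

\mn
{\bf Step 3. Summing over trees.} A tree rooted at $o$ is determined by saying, for each other hub, whether it is present and which hub is its parent. Hence
$$
Z(o,u)\le Z(o,o)\le e^{w(o)}\prod_{v\in H\setminus\{o\}}\left(1+Qe^{w(v)}\right).
$$
For small $\ep$, the hubs with $\lambda^2d_v\le\kappa/2$ together contribute a factor $1+o(1)$ to the product. There are $m_0$ other hubs. Also
$$
\lambda^2d_o+\sum_{v\ne o}(\lambda^2d_v-\kappa)^+=\min\{\lambda^2d_o,\kappa\}+\sum_v(\lambda^2d_v-\kappa)^+\le F.
$$
Since $\ep$ is arbitrary, $\max_{o,u}\log Z(o,u)\le F+o((\log n)^2)$.

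All values of $g$ are at most $2n$. So Theorem \ref{general} gives $\log h^*\le F+o((\log n)^2)$, and then the same bound for $\log\tau$.

Finally take $r=\lceil 2aF/\log n+\ep\log n\rceil$. By Theorem \ref{general}(i) and \eqref{far}, the expected number of vertices at distance more than $r$ from $H$ that are ever infected tends to 0. By (c), $R\le n^{1/a+\ep}\nu^r$ whp. This completes the proof of Theorem \ref{power}.

\begin{proof}[Proof of Theorem \ref{powerc}]
We can write $F(\lambda)=\max_{m\ge1}\{\lambda^2(\Delta_1+\cdots+\Delta_m)-(m-1)\kappa\}$. It follows that $\lambda_c(n)$ is the solution of
$$
F(\lambda)=\kappa_1\equiv\frac{(a-1)(\log n)^2}{2a^2\log\nu}.
$$
This is the value of $F$ at which the two terms of the minimum in Theorem \ref{power} agree. By monotonicity we may take $\lambda=(1\pm\ep)\lambda_c(n)$, and these values satisfy the hypothesis of that theorem.

The function $F$ is convex in $\lambda^2$ and vanishes at 0. For the minus sign this gives $F\le(1-\ep)^2\kappa_1$, and Theorem \ref{power} gives the first claim. For the plus sign it gives $F\ge(1+\ep)^2\kappa_1$. The radius in \eqref{radius} is then at least $(1+\ep)(1-1/a)\log_\nu n$, and Lemma \ref{geom}(iv), applied to each of the tight number of centers, gives $R=n-o(n)$.
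\end{proof}

\section{Proof of Theorem \ref{stretch}}

In this section put $\kappa=\lambda_c(n)^2(\log n)^b$. Whenever $\lambda^2=(\log n)^{1-b+o(1)}$, we have
\beq\label{kap}
\kappa\sim\log(1/\lambda)\log_\nu n ,
\eeq
and in particular $\kappa/\log n\to\infty$.

\subsection{Lower bound}

The lower bound on $\tau$ in (i) is trivial if $\lambda^2(\log n)^b=o(\log n)$. Otherwise it follows from Lemma \ref{star}, applied to the star at $v_1$ provided by Lemma \ref{geom}(i).

Now let $\lambda^2=x\lambda_c(n)^2$. Lemma \ref{relay} with $m=1$, together with \eqref{kap}, shows that the outbreak covers the ball about $v_1$ of radius $(x-o(1))\log_\nu n$. Lemma \ref{geom}(iii) then gives $R\ge n^{x-o(1)}$ if $x<1$, and Lemma \ref{geom}(iv) gives $R=n-o(n)$ if $x>1$.

Suppose that $x>1$, and choose $\alpha$ with $x^{-1/b}<\alpha<1-\delta$. (We may assume $\delta>0$.) Let $U$ be the set of vertices of degree at least $(\alpha\log n)^b$, so that $|U|=n^{1-\alpha+o(1)}$. By Lemma \ref{geom}, these vertices are centers of disjoint stars with $\lambda^2k_i\ge(1-\ep)x\alpha^b\kappa$, and they are within distance $(1+\ep)\log_\nu n$ of each other. In Lemma \ref{relay} we have $\log T=(1+\ep+o(1))\kappa$. Since $x\alpha^b>1$, for small $\ep$ each factor in the product defining $t_*$ is at least $e^{c\kappa}$. Hence $\tau\ge\exp(n^\delta)$ whp. Larger $\lambda$ are covered by monotonicity, so (ii) is proved.

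\subsection{Upper bound}

Fix $x<1$ and a small $\ep>0$ with $(1+5\ep)x<1$. Put $\sigma=\lambda^2(\log n)^{b-1}$, so that $n^\sigma=\exp(\lambda^2(\log n)^b)$. By monotonicity we may assume that $\sigma\ge\ep$. Then \eqref{kap} holds, and
\beq\label{sig}
\sigma\log\nu\le(x+o(1))\log(1/\lambda).
\eeq

This time we take many more hubs. Let $K=(\log\log n)^{2b}$, and let $H$ be the set of vertices of degree more than $K$. Note that $K=\lambda^{-o(1)}$ and $\|A\|\le K$. For fixed $\beta<1$ we have $E[D^2\exp(\beta D^{1/b});D>K]\le\exp(-cK^{1/b})$. So whp the degrees satisfy
\beq\label{rare}
\sum_{v\in H}d_v^2\exp(\beta d_v^{1/b})\le n(\log n)^{-b-2}.
\eeq

\mn
{\bf Step 1. The weight of a hub.} We claim that whp every hub $v$ has
\beq\label{wbd}
2d_v\Delta_1^2e^{w(v)}\le\exp\left((1+\ep)\sigma d_v^{1/b}\right).
\eeq
Pair the half-edges of $v$, and then those of its non-hub neighbors. Call a step bad if the partner lies on a hub or on a neighbor of $v$ that was already found. There are at most $(K+1)\Delta_1$ steps, and by \eqref{rare} each is bad with conditional probability at most $(\log n)^{-b-1}$. So whp, for all $v$, there are at most $\log n$ bad steps. In that case at most $2\log n$ edges lead from $v$ to a non-hub with two or more edges to $H$.

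It follows that at most $d_v+K\min\{d_v,2\log n\}$ routes of length 2 end at $v$. For $j\ge3$, at most $d_vK^{j-1}$ routes of length $j$ end there. Since $\lambda K^2\to0$,
$$
w(v)\le(1+o(1))\lambda^2d_v+\lambda^2K\min\{d_v,2\log n\}.
$$
The first term is at most $(1+o(1))\sigma d_v^{1/b}$, because $d_v\le(1+o(1))(\log n)^b$. The second is at most $2K(\log n)^{-(b-1)^2/b}\sigma d_v^{1/b}$. Finally $\log\Delta_1=o(K^{1/b})$, and \eqref{wbd} follows.

\mn
{\bf Step 2. From trees of hubs to subtrees of the graph.} For a hub $o$ and a vertex $z$, let ${\cal S}(o,z)$ be the set of subtrees $S$ of the graph that contain $o$ and $z$ and have all their leaves in $H\cup\{z\}$. Write $|S|$ for the number of edges, $n_S$ for the number of hubs, and
$$
X(S)=\sum_{v\in S\cap H}d_v^{1/b}.
$$
Let $\mu=4K\lambda$. We claim that
\beq\label{hS}
h(o,z)\le\sum_{S\in{\cal S}(o,z)}f(S),\qquad f(S)\equiv\mu^{|S|}\Delta_1^{-2n_S}e^{(1+\ep)\sigma X(S)}.
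\eeq
Expand $q$ and $g$ in Theorem \ref{general}(i). A term is determined by a set $U\subset H$ containing $o$, a route to each $v\in U\setminus\{o\}$ from its parent, and a walk from $U$ to $z$. The union of these walks is connected and contains $U\cup\{z\}$. So their total length is at least $|S|$, where $S\in{\cal S}(o,z)$ is a smallest subtree containing $U\cup\{z\}$.

Write $\lambda=\mu\cdot(4K)^{-1}$. The powers of $\mu$ contribute at most $\mu^{|S|}$. The sum of $|\gamma|(4K)^{-|\gamma|}$ over routes ending at $v$ is at most $d_v$. The sum of $(4K)^{-\text{length}}$ over the possible walks to $z$ is at most 1. Each $S$ arises from at most $2^{n_S}$ sets $U$, so \eqref{wbd} gives \eqref{hS}.

\mn
{\bf Step 3. A first moment bound.}

\begin{lemma}\label{moment}
Let $0<s<1/\nu$ and $0<\beta<1$. There are $\eta>0$ and $C$ so that, given degrees satisfying \eqref{rare}, every hub $o$ has
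$$
E\sum_z\ \sum_{S\in{\cal S}(o,z),\,|S|\le\eta n}s^{|S|}e^{\beta X(S)}\le Cd_o\exp(\beta d_o^{1/b}).
$$
\end{lemma}

\begin{proof}
Pick $s'$ with $s<s'<1/\nu$. By \eqref{pj}, if $\eta$ is small then $s^jp_j\le(s'/M)^j$ for $j\le\eta n$. So we may give each edge the weight $s'/M$, and sum over all ways to build the tree from half-edges, without asking that its vertices be distinct. Let $\psi(v)=\exp(\beta d_v^{1/b})$ for hubs, and $\psi(v)=1$ otherwise.

Let $y_j$ be the total weight of the branches of depth at most $j$ that hang from a given half-edge and have only hubs as leaves. Then $y_0=0$ and
$$
y_{j+1}=\frac{s'}{M}\sum_{v\notin H}d_v\left[(1+y_j)^{d_v-1}-1\right]+\frac{s'}{M}\sum_{v\in H}d_v\psi(v)(1+y_j)^{d_v-1}.
$$
Put $y=1/(\Delta_1\log n)$. If $y_j\le y$, the first term is at most $(s'\nu+o(1))y$, and the second is $o(y)$ by \eqref{rare}. So for large $n$ we have $y_j\le y$ for all $j$.

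A tree in ${\cal S}(o,z)$ is a path from $o$ to $z$ with such branches attached. The branches multiply the weight of each vertex of the path by at most $(1+y)^{\Delta_1}=1+o(1)$. Thus $o$ contributes at most $2d_o\psi(o)$. By \eqref{rare}, each interior vertex contributes at most
$$
(1+o(1))\frac{s'}{M}\sum_vd_v(d_v-1)\psi(v)=s'\nu+o(1)<1,
$$
and the endpoint $z$ contributes at most 1. Summing over the length of the path proves the lemma.
\end{proof}

\mn
{\bf Step 4. The extinction time.} Sum the bound of Lemma \ref{moment} over $o\in H$. By \eqref{rare} the total is $o(n)$, so whp every single term is at most $n$. Choosing $s$ near $1/\nu$ and $\beta$ near 1, we conclude that whp
\beq\label{animal}
X(S)\le(1+\ep)(\log n+|S|\log\nu)
\eeq
for all $o$, $z$ and $S\in{\cal S}(o,z)$ with $|S|\le\eta n$. For larger $S$ this holds as well, since $X(S)=o(n)$ by \eqref{rare}.

To count the trees, direct their edges away from $o$. Let $\rho(S)$ be the product over edges of $1/(3d_v)$, where $v$ is the tail of the edge. Since $(1+e/(3d))^d\le e$, induction on the depth shows that $\sum_{S\ni o}\rho(S)\le e$. If $S\in{\cal S}(o,z)$, then at most $n_S+1$ of its vertices are childless, so at most $2n_S$ of its edges have a hub as tail. Hence
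$$
1\le\rho(S)(3K)^{|S|}\Delta_1^{2n_S}.
$$
Given $S$, there are at most $2^{|S|}$ choices of $z$. Using \eqref{animal}, we get
\beq\label{total}
\sum_z\sum_{S\in{\cal S}(o,z)}2^{|S|}f(S)\le e\,n^{(1+3\ep)\sigma}\sup_{j\ge0}\left(12K\mu\,\nu^{(1+3\ep)\sigma}\right)^j= e\,n^{(1+3\ep)\sigma}.
\eeq
The last step holds because $12K\mu=\lambda^{1-o(1)}$, while \eqref{sig} gives $\nu^{(1+3\ep)\sigma}\le\lambda^{-(1+4\ep)x}$.

For a non-hub $z'$ we have $\sum_zg(z',z)\le2$ and $\sum_{o\in H}g(o,z')\le1$, since $\lambda K\to0$. So \eqref{hS}, \eqref{total} and Theorem \ref{general}(ii) give $h^*\le2+e\,n^{(1+3\ep)\sigma}$. By Theorem \ref{general}(iii), $\tau\le n^{(1+4\ep)\sigma}$ whp. Since $\ep$ is arbitrary, this is the upper bound on $\tau$ in (i).

\mn
{\bf Step 5. The size of the outbreak.} Let $\lambda^2=x\lambda_c(n)^2$ and $o=v_1$, and put $\theta=(1+\ep)\log\nu/\log(1/\lambda)$. Then $\theta\to0$, $\mu^\theta\to\nu^{-(1+\ep)}$ and $\theta\sigma\to(1+\ep)x$. So for large $n$,
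$$
f(S)^\theta\le s^{|S|}e^{\beta X(S)},\qquad\hbox{where } s=\nu^{-(1+\ep/2)},\quad\beta=(1+3\ep)x .
$$
Take $\eta$ from Lemma \ref{moment} for these $s$ and $\beta$. By \eqref{total}, the trees with $|S|>\eta n$ contribute $o(1)$ to $\sum_z\sum_Sf(S)$. For the others we use $\min\{1,\sum_Sf(S)\}\le\sum_Sf(S)^\theta$. Given the graph, \eqref{hS} now yields
$$
ER\le\sum_z\min\{1,h(o,z)\}\le o(1)+\sum_z\ \sum_{S\in{\cal S}(o,z),\,|S|\le\eta n}s^{|S|}e^{\beta X(S)}.
$$
By Lemma \ref{moment}, the double sum has mean at most $C\Delta_1\exp(\beta\Delta_1^{1/b})=n^{\beta+o(1)}$. Two applications of Markov's inequality give $R\le n^{(1+4\ep)x}$ whp, which completes the proof of Theorem \ref{stretch}.

\section*{References}
\begingroup
\small\parindent=0pt\parskip=4pt

Bhamidi, S., Nam, D., Nguyen, O., and Sly, A. (2021) Survival and extinction of epidemics on random graphs with general degree. {\it Ann. Probab.} 49, 244--286.

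Bogu\~n\'a, M., Castellano, C., and Pastor-Satorras, R. (2013) Nature of the epidemic threshold for the susceptible-infected-susceptible dynamics in networks. {\it Phys. Rev. Lett.} 111, 068701.

Castellano, C., and Pastor-Satorras, R. (2010) Thresholds for epidemic spreading in networks. {\it Phys. Rev. Lett.} 105, 218701.

Castellano, C., and Pastor-Satorras, R. (2020) Cumulative merging percolation and the epidemic transition of the susceptible-infected-susceptible model in networks. {\it Phys. Rev. X} 10, 011070.

Chatterjee, S., and Durrett, R. (2009) Contact processes on random graphs with power law degree distributions have critical value 0. {\it Ann. Probab.} 37, 2332--2356.

Fernley, J. (2026) The local survival threshold of the contact process on regular and periodic trees. arXiv:2611.37823.

Fernley, J., and Jacob, E. (2023) Targeted immunisation thresholds for the contact process on power-law trees. arXiv:2312.04438.

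Ganesh, A., Massouli\'e, L., and Towsley, D. (2005) The effect of network topology on the spread of epidemics. {\it Proc. IEEE INFOCOM}, 1455--1466.

Goltsev, A.V., Dorogovtsev, S.N., Oliveira, J.G., and Mendes, J.F.F. (2012) Localization and spreading of diseases in complex networks. {\it Phys. Rev. Lett.} 109, 128702.

Huang, X., and Durrett, R. (2020a) The contact process on random graphs and Galton Watson trees. {\it ALEA} 17, 159--182.

Huang, X., and Durrett, R. (2020b) The contact process on periodic trees. {\it Electron. Commun. Probab.} 25; arXiv:1909.10441.

Janson, S. (2009) The probability that a random multigraph is simple. {\it Combin. Probab. Comput.} 18, 205--225.

Jiang, Y., Kassem, R., York, G., Zhao, B., Huang, X., Junge, M., and Durrett, R. (2018) The contact process on periodic trees. arXiv:1808.01863.

Kelly, F.P. (1979) {\it Reversibility and Stochastic Networks.} Wiley.

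Kuulasmaa, K. (1982) The spatial general epidemic and locally dependent random graphs. {\it J. Appl. Probab.} 19, 745--758.

Lee, H.K., Shim, P.-S., and Noh, J.D. (2013)Epidemic threshold of the susceptible-infected-susceptible model on complex networks. {\it Phys. Rev. E} 87, 062812.

Liggett, T.M. (1999) {\it Stochastic Interacting Systems: Contact, Voter and Exclusion Processes.} Springer.

M\'enard, L., and Singh, A. (2016) Percolation by cumulative merging and phase transition for the contact process on random graphs. {\it Ann. Sci. \'Ec. Norm. Sup\'er.} 49, 1189--1238.

Mountford, T., Mourrat, J.-C., Valesin, D., and Yao, Q. (2016) Exponential extinction time of the contact process on finite graphs. {\it Stochastic Process. Appl.} 126, 1974--2013.

Mountford, T., Valesin, D., and Yao, Q. (2013) Metastable densities for the contact process on power law random graphs. {\it Electron. J. Probab.} 18, paper 103.

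Nguyen, O., and Sly, A. (2022) Subcritical epidemics on random graphs. arXiv preprint.

Puha, A.L. (1999) A reversible nearest particle system on the homogeneous tree. {\it J. Theoret. Probab.} 12, 217--254.

Schapira, B., and Valesin, D. (2017) Extinction time for the contact process on general graphs. {\it Probab. Theory Related Fields} 169, 871--899.

\endgroup

\end{document}
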